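\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}_\sigma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Robin Laplacians on domains with cusps]
{A short proof of the eigenvalue asymptotics for Robin Laplacians on
planar domains with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kova\v{r}\'{\i}k showed that the counting function of a Robin Laplacian on
a planar cusp is asymptotic to the sum of the counting functions of the
Dirichlet Laplacian and of a one-dimensional Schr\"odinger operator. We
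derive this theorem, under weaker hypotheses, from a pointwise comparison
of two quadratic forms. The proof needs no ground state representation,
and it is the same for finite and infinite volume.
\end{abstract}

\maketitle


\section{Introduction}

For an open set $\Omega\subset\R^2$ of finite area, the number
$N_\lambda(-\Delta_\Omega^D)$ of Dirichlet eigenvalues below $\lambda$
obeys Weyl's law
\begin{equation} \label{weyl}
N_\lambda(-\Delta_\Omega^D) = \frac{|\Omega|}{4\pi}\,\lambda + o(\lambda),
\qquad \lambda\to\infty;
\end{equation}
see \cite{we} for regular bounded domains and \cite{ro} for the general
case. The Neumann eigenvalues of a bounded Lipschitz domain follow the
same law, but a cusp can destroy it. The standard example is
\begin{equation} \label{domain}
\Omega=\{(x,y)\in\R^2 :\ x>1,\ |y|<f(x)\},
\end{equation}
with $f$ positive and tending to zero. Here the Dirichlet spectrum is
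always discrete, while the Neumann spectrum is discrete only if $f$ decays
very fast \cite{eh}, see also \cite{ds}. For such $f$ the Weyl term has to
be supplemented by the counting function of a Schr\"odinger operator on a
half-line \cite{jms,ber,sol}.

Robin conditions on \eqref{domain} were treated by H.~Kova\v{r}\'{\i}k
\cite{ko}. His main theorem says that the Robin Laplacian $A_\sigma$ with
boundary coefficient $\sigma\geq 0$ satisfies
\begin{equation} \label{formula}
N_\lambda(A_\sigma) \sim N_\lambda(-\Delta_\Omega^D)+N_\lambda(\Hs),
\qquad \lambda\to\infty,
\end{equation}
where $\Hs$ is the Schr\"odinger operator of the Neumann problem with the
additional potential $\sigma/f$. The proof in \cite{ko}, which is the only
one we know of, produces this potential by factoring out the Robin ground
state of each cross-section. One then has to control that ground state and
its $x$-derivative through a transcendental equation. A second
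perturbation argument straightens the cusp, and the cases
$|\Omega|<\infty$ and $|\Omega|=\infty$ are concluded separately. The
transversal ground state is also used in the later work \cite{kp} on
attractive Robin conditions near a peak.

Our purpose is to give a simpler proof of \eqref{formula}. It rests on two
observations. First, the identity
\begin{equation} \label{ftc}
v(1)^2+v(-1)^2=\int_{-1}^1 \big(t\,v(t)^2\big)'\,dt
\end{equation}
turns the boundary term into the potential $\sigma/f$ plus a cross term.
In the variables $x$ and $t=y/f(x)$, this cross term and the one caused by
the slope of the boundary are removed together by the inequality
$2|ab|\leq a^2+b^2$. Second, the Dirichlet Laplacian is given by the same
quadratic form as $A_\sigma$, on a smaller domain, so the same estimate
covers it. Both operators are thereby compared with one family of
one-dimensional operators $L_k$, with $k\geq0$ for $A_\sigma$ and $k\geq1$
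for $-\Delta^D_\Omega$. The extra operator $L_0$ accounts for $\Hs$. The
contribution of the common modes never has to be evaluated, which is why
the volume of $\Omega$ plays no role.

Cutting off a bounded part of $\Omega$, straightening the rest and
expanding in transversal modes are standard steps, which we take from
\cite{ko}; compare \cite{ds,jms}. The rank one argument in Step~3 is also
used in \cite{ko}. Identity \eqref{ftc} is the one-dimensional case of the
usual proof of the trace inequality, see \cite[Thm.~1.5.1.10]{gr}. No
result of \cite{ko} is assumed.

The hypotheses and results are stated in sections \ref{prelim} and
\ref{results}. Section \ref{aux} lists the classical facts we need, and
section \ref{proofs} contains the whole proof. Section \ref{gen} is a
supplement. It treats non symmetric boundary conditions and shows that, of
the two conditions imposed on counting functions in \cite{ko}, one is
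redundant and the other cannot be omitted.


\section{Preliminaries and notation}
\label{prelim}

For a self-adjoint operator $T$ bounded from below, $N_\lambda(T)$ is the
dimension of its spectral subspace for $(-\infty,\lambda)$. We write
$F\sim G$ if $F(\lambda)/G(\lambda)\to1$ as $\lambda\to\infty$, and
$\simeq$ for unitary equivalence. A \emph{test function} is a real
function of class $H^1$ which vanishes for large $x$. All quadratic forms
are first defined on test functions satisfying the indicated Dirichlet
conditions, and then closed. By truncation in $x$ and mollification, the
smooth functions used in \cite{ko} give the same closures.

With $\Omega$ as in \eqref{domain}, let $A_\sigma$ be the operator in
$L^2(\Omega)$ given by the form
\begin{equation} \label{form}
Q_\sigma[u]=\int_\Omega|\nabla u|^2\,dxdy
+\int_1^\infty\sigma(x)\big(u(x,f(x))^2+u(x,-f(x))^2\big)\,dx
\end{equation}
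with the Dirichlet condition on $\{x=1\}$. Put
$$
V=\frac14\Big(\frac{f'}{f}\Big)^2+\frac12\Big(\frac{f'}{f}\Big)',
\qquad W_\sigma=V+\frac{\sigma}{f}\,.
$$
Following \cite{ko} we use two further operators, both with Dirichlet
conditions:
\begin{align*}
\Hs&=-\frac{d^2}{dx^2}+W_\sigma(x) && \text{in } L^2(1,\infty),\\
\B&=-\pd_x^2-f(x)^{-2}\,\pd_t^2 && \text{in } L^2((1,\infty)\times(-1,1)).
\end{align*}

\begin{assumption} \label{ass-f}
The function $f\in C^2[1,\infty)$ is positive, and $f(x)\to0$,
$f''(x)\to0$ as $x\to\infty$.
\end{assumption}

\begin{assumption} \label{ass-s}
The function $\sigma\in C[1,\infty)$ is nonnegative, and
$\sigma(x)f(x)\to0$, $W_\sigma(x)\to\infty$ as $x\to\infty$.
\end{assumption}

\noindent By Taylor's formula, $f'(x)=f(x+1)-f(x)-\frac12f''(\xi)$ for
some $\xi\in(x,x+1)$. Hence, as $x\to\infty$,
\begin{equation} \label{limits}
f'\to0,\qquad
f^2\,W_\sigma=\tfrac12ff''-\tfrac14f'^2+\sigma f\to0 .
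\end{equation}

We call a nondecreasing, eventually positive function $R$ \emph{regular}
if
$$
\lim_{\theta\downarrow1}\ \limsup_{\lambda\to\infty}\
\frac{R(\theta\lambda)}{R(\lambda)}=1 .
$$
A sum of two regular functions is regular.

\begin{assumption} \label{ass-n}
The functions $N_\lambda(\Hs)$ and $N_\lambda(\B)$ are regular.
\end{assumption}

\begin{remark}
In \cite{ko} it is required in addition that $f$ be smooth and eventually
nonincreasing, and that $\sigma\in C^2$ with $\sigma,\sigma',\sigma''$
bounded. In place of Assumption \ref{ass-n} that paper asks for
$N_\lambda((1\pm\eps)T)=N_\lambda(T)(1+\Oh(\eps))$ for $T=\Hs$ and $T=\B$.
This implies regularity, because
$N_\lambda((1-\eps)T)=N_{\lambda/(1-\eps)}(T)$.
\end{remark}

\begin{remark}
By including the endpoint $x=1$ in Assumption \ref{ass-f} we make explicit
the convention of \cite{ko} that the boundary of $\Omega$ is regular. It
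serves only to ensure that the part $1<x<n$ contributes the Weyl term to
the planar counting functions and $o(\lambda)$ to $N_\lambda(\Hs)$. The
proof in \cite{ko} relies on this as well (Lemmas 4.1, 4.5 and 5.1 there),
and ours applies whenever it holds. Some such convention is necessary. If
$f(x)=2+\sin\frac1{x-1}$ and $\sigma=0$ near $x=1$, then the restrictions
of $(y-2)_+$ to the individual teeth of $\Omega$ are orthogonal and have
bounded Rayleigh quotients, so $A_\sigma$ has essential spectrum.
\end{remark}


\section{Main results}
\label{results}

The basic statement needs no hypothesis on counting functions.

\begin{theorem} \label{compare}
Under Assumptions \ref{ass-f} and \ref{ass-s} the operators
\begin{equation} \label{three}
A_\sigma,\qquad (-\Delta_\Omega^D)\oplus\Hs,\qquad \B\oplus\Hs
\end{equation}
have discrete spectra. If $S$ and $S'$ are any two of them and $\theta>1$,
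then
\begin{equation} \label{compare-eq}
N_{\lambda/\theta}(S')\leq N_\lambda(S)\leq N_{\theta\lambda}(S')
\qquad\text{for all large }\lambda .
\end{equation}
In particular, if one of the three counting functions is regular, then all
three are asymptotically equal.
\end{theorem}

\begin{remark}
In terms of eigenvalues, \eqref{compare-eq} says that the ratio of the
$j$-th eigenvalues of $S$ and $S'$ tends to $1$ as $j\to\infty$.
\end{remark}

\noindent The discreteness of the spectrum of $A_\sigma$ is
\cite[Thm.~3.1]{ko}. The next two theorems contain \cite[Thm.~3.3]{ko} and
\cite[Thm.~3.6]{ko}.

\begin{theorem} \label{main}
Under Assumptions \ref{ass-f}, \ref{ass-s} and \ref{ass-n},
$$
N_\lambda(A_\sigma)\sim N_\lambda(-\Delta_\Omega^D)+N_\lambda(\Hs),
\qquad\lambda\to\infty .
$$
\end{theorem}

\begin{theorem} \label{finite}
Let Assumptions \ref{ass-f} and \ref{ass-s} hold. If $|\Omega|<\infty$ and
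$N_\lambda(\Hs)$ is regular, then
$$
N_\lambda(A_\sigma)\sim\frac{|\Omega|}{4\pi}\,\lambda+N_\lambda(\Hs),
\qquad\lambda\to\infty .
$$
\end{theorem}

\begin{remark}
Unbounded coefficients are allowed. For instance, $f(x)=x^{-\alpha}$ and
$\sigma(x)=x^\beta$ satisfy Assumptions \ref{ass-f} and \ref{ass-s}
whenever $|\beta|<\alpha$, while \cite{ko} requires $\beta\leq0$.
\end{remark}


\section{Auxiliary material}
\label{aux}

By the variational principle, $N_\lambda(T)$ is the supremum of the
dimensions of those spaces of admissible test functions on which the
Rayleigh quotient of $T$ is less than $\lambda$. Thus $N_\lambda$ does not
decrease if the form is lowered or its domain is enlarged, which gives
Dirichlet--Neumann bracketing. One linear condition on the test functions
lowers $N_\lambda$ by at most one. We also recall that a Schr\"odinger
operator on a half-line, with a continuous potential tending to $+\infty$,
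has discrete spectrum. For these facts see \cite[Chap.~XIII]{rs}.

Weyl's law is used in the following classical form, see e.g.\
\cite{me,ns}.

\begin{theorem}[Weyl's law] \label{weyl-thm}
On a bounded Lipschitz domain $G\subset\R^2$ the counting functions of the
Dirichlet and the Neumann Laplacian both equal
$|G|\lambda/4\pi+o(\lambda)$.
\end{theorem}

Finally, let $\varphi$ be a test function on $(n,\infty)$ with
$\varphi(n)=0$, and let $\psi=\sqrt f\,\varphi$. Squaring
$\sqrt f\,\varphi'=\psi'-\frac{f'}{2f}\,\psi$ and integrating the mixed
term by parts gives the familiar identity
\begin{equation} \label{liouville}
\int_n^\infty\Big(\varphi'^2+\frac\sigma f\,\varphi^2\Big)f\,dx
=\int_n^\infty\big(\psi'^2+W_\sigma\,\psi^2\big)\,dx .
\end{equation}


\section{Proofs of the main results}
\label{proofs}

Fix $\eps\in(0,1)$. By \eqref{limits} and Assumption \ref{ass-s} we can
fix $n>1$ such that
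\begin{equation} \label{choice}
|f'|+f'^2+\sqrt{\sigma f}\leq\eps
\quad\text{and}\quad f^2\,|W_\sigma|\leq\eps
\qquad\text{on }[n,\infty).
\end{equation}
Error terms refer to $\lambda\to\infty$ with $\eps$ and $n$ fixed. In this
section $T$ stands for any of the operators $A_\sigma$,
$-\Delta^D_\Omega$, $\B$.

\subsection{Step 1}
We remove the bounded part $\Omega_n=\Omega\cap\{x<n\}$. Let $T_n^D$ and
$T_n^N$ be the operators obtained by restricting the form of $T$ to the
region $x>n$, with and without a Dirichlet condition on $\{x=n\}$
respectively.

\begin{lemma} \label{lem-cut}
We have
$$
N_\lambda(T_n^D)+o(\lambda)\ \leq\
N_\lambda(T)-\frac{|\Omega_n|}{4\pi}\,\lambda\ \leq\
N_\lambda(T_n^N)+o(\lambda).
$$
\end{lemma}

\begin{proof}
Apply bracketing at $x=n$. On the bounded part, impose Dirichlet
conditions on the whole boundary for the lower bound. For the upper bound,
drop all its boundary conditions and its nonnegative boundary term. For
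$A_\sigma$ and $-\Delta^D_\Omega$ the claim is now Theorem \ref{weyl-thm}
with $G=\Omega_n$. For $\B$, bracket further by cutting $(1,n)$ into short
intervals, and replace $f$ on each by its minimum, respectively its
maximum. After rescaling $t$ we obtain Laplacians on rectangles, whose
total area is a Riemann sum for $\int_1^n2f\,dx=|\Omega_n|$.
\end{proof}

\subsection{Step 2}
For a test function $u$ on $\Omega\cap\{x>n\}$ let $Q_{\sigma,n}[u]$ be
the expression \eqref{form} with both integrals taken over $x>n$. Put
$$
v(x,t)=u(x,tf(x)),\qquad (x,t)\in D_n=(n,\infty)\times(-1,1).
$$
The map $u\mapsto v$ is a bijection between test functions, and
$\|u\|^2=\int_{D_n}v^2f\,dxdt$. We compare $Q_{\sigma,n}$ with the form
$$
q[v]=\int_{D_n}\Big((\pd_xv)^2+\frac{(\pd_tv)^2}{f^2}
+\frac\sigma f\,v^2\Big)f\,dxdt .
$$

\begin{lemma} \label{lem-key}
We have $(1-\eps)\,q[v]\leq Q_{\sigma,n}[u]\leq(1+\eps)\,q[v]$.
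\end{lemma}

\begin{proof}
Write $a=\pd_xv$, $b=f^{-1}\pd_tv$ and $c=\sqrt{\sigma/f}\;v$, so that
$q[v]=\int_{D_n}(a^2+b^2+c^2)f\,dxdt$. The chain rule gives
$\nabla u=(a-tf'b,\,b)$, and by \eqref{ftc}
$$
\sigma\,\big(v(x,1)^2+v(x,-1)^2\big)
=\int_{-1}^1\big(c^2+2t\sqrt{\sigma f}\;bc\big)f\,dt .
$$
Therefore
$$
Q_{\sigma,n}[u]-q[v]=\int_{D_n}
\big(-2tf'ab+t^2f'^2b^2+2t\sqrt{\sigma f}\;bc\big)f\,dxdt .
$$
By $|t|\leq1$ and \eqref{choice}, the modulus of the last bracket is at
most $\eps\,(a^2+b^2+c^2)$.
\end{proof}

\noindent If $u$ vanishes for $y=\pm f(x)$, then $Q_{\sigma,n}[u]$ is the
Dirichlet integral of $u$. So the lemma applies to $-\Delta^D_\Omega$ as
well, with the same form $q$.

\subsection{Step 3}
We separate the variables in $q$. For $k\geq0$ consider the form
$$
\ell_k[\varphi]=\int_n^\infty\Big(\varphi'^2+\frac\sigma f\,\varphi^2
+\frac{\pi^2k^2}{4f^2}\,\varphi^2\Big)f\,dx
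\qquad\text{in }L^2((n,\infty),f\,dx).
$$
Under the condition $\varphi(n)=0$, identity \eqref{liouville} shows that
the unitary map $\varphi\mapsto\sqrt f\,\varphi$ carries $\ell_k$ to the
form of the Dirichlet operator
$$
L_k=-\frac{d^2}{dx^2}+W_\sigma+\frac{\pi^2k^2}{4f^2}
\qquad\text{in }L^2(n,\infty).
$$
In particular $L_k\geq k^2f^{-2}$. Each $L_k$ has discrete spectrum and
$f$ is bounded, so the sums below are finite.

\begin{lemma} \label{lem-modes}
Let $k_0=0$ if $T=A_\sigma$, and $k_0=1$ if $T=-\Delta^D_\Omega$ or
$T=\B$. Then
$$
N_\lambda(T_n^D)\geq\sum_{k\geq k_0}N_{\lambda/(1+\eps)}(L_k),\qquad
N_\lambda(T_n^N)\leq\sum_{k\geq k_0}N_{\lambda/(1-\eps)}(L_k)
+\Oh(\sqrt\lambda).
$$
\end{lemma}

\begin{proof}
The eigenvalues of $-d^2/dt^2$ on $(-1,1)$ are $\pi^2k^2/4$, with $k\geq0$
for Neumann and $k\geq1$ for Dirichlet conditions. Expand $v(x,\cdot)$ in
the normalised Neumann eigenfunctions if $T=A_\sigma$, and in the
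Dirichlet ones if $T=-\Delta^D_\Omega$. The coefficients $\varphi_k(x)$
satisfy
$$
q[v]=\sum_{k\geq k_0}\ell_k[\varphi_k],\qquad
\int_{D_n}v^2f\,dxdt=\sum_{k\geq k_0}\int_n^\infty\varphi_k^2\,f\,dx .
$$
With the Dirichlet condition at $x=n$, the counting function of $q$ is
therefore $\sum_{k\geq k_0}N_\lambda(L_k)$. Removing this condition
increases each term by at most one. The terms with $k>\sqrt\lambda\,\max f$
remain zero, so the total increase is $\Oh(\sqrt\lambda)$. For these two
operators the claim now follows from Lemma \ref{lem-key}.

For $\B$ the same expansion in Dirichlet eigenfunctions gives
\begin{equation} \label{B-modes}
\B_n^D\simeq\bigoplus_{k\geq1}(L_k-W_\sigma),\qquad
N_\lambda(\B_n^N)=N_\lambda(\B_n^D)+\Oh(\sqrt\lambda).
\end{equation}
By \eqref{choice} we have $|W_\sigma|\leq\eps f^{-2}\leq\eps L_k$ for
$k\geq1$. Hence $L_k-W_\sigma$ lies between $(1-\eps)L_k$ and
$(1+\eps)L_k$.
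\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The single condition $\psi(n)=0$ splits $\Hs$ into $L_0$ and a
Schr\"odinger operator on $(1,n)$ with bounded potential. Thus
$N_\lambda(\Hs)=N_\lambda(L_0)+\Oh(\sqrt\lambda)$, so $\Hs$ supplies the
mode $k=0$ which $-\Delta^D_\Omega$ and $\B$ lack. Put
$$
M(\lambda)=\frac{|\Omega_n|}{4\pi}\,\lambda+\sum_{k\geq0}N_\lambda(L_k).
$$
By Lemmas \ref{lem-cut} and \ref{lem-modes}, each operator $S$ in
\eqref{three} satisfies
$$
M\Big(\frac{\lambda}{1+\eps}\Big)\leq N_\lambda(S)\leq
M\Big(\frac{\lambda}{1-\eps}\Big)\qquad\text{for all large }\lambda,
$$
because the change in the linear term of $M$ absorbs the errors
$o(\lambda)$. Since $M$ is finite, $S$ has discrete spectrum. Using these
bounds for both $S$ and $S'$ we get \eqref{compare-eq} with
$\theta=(1+\eps)/(1-\eps)$, and every $\theta>1$ is of this form. If
$N_\lambda(S')$ is regular, divide \eqref{compare-eq} by $N_\lambda(S')$,
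let $\lambda\to\infty$ and then $\theta\downarrow1$. This gives
$N_\lambda(S)\sim N_\lambda(S')$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{finite}]
Under Assumption \ref{ass-n} the counting function of $\B\oplus\Hs$ is
regular, so Theorem \ref{compare} gives Theorem \ref{main}. Under the
hypotheses of Theorem \ref{finite} the counting function of
$(-\Delta^D_\Omega)\oplus\Hs$ is regular by \eqref{weyl}, and the claim
follows from Theorem \ref{compare} and \eqref{weyl}.
\end{proof}


\section{Generalisations}
\label{gen}

Nothing in this section is needed for the results above.

\subsection{Different coefficients on the two sides}
Let the upper and lower boundary carry continuous coefficients
$\sigma_1,\sigma_2\geq0$, and let $\sigma=(\sigma_1+\sigma_2)/2$ satisfy
Assumption \ref{ass-s}. With $\rho=\sigma t+(\sigma_1-\sigma_2)/2$,
identity \eqref{ftc} is replaced by
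$$
\sigma_1\,v(x,1)^2+\sigma_2\,v(x,-1)^2=\int_{-1}^1\pd_t(\rho\,v^2)\,dt
=\int_{-1}^1\big(\sigma v^2+2\rho\,v\,\pd_tv\big)\,dt .
$$
As $|\rho|\leq2\sigma$, Lemma \ref{lem-key} remains true if we write
$2\sqrt{\sigma f}$ for $\sqrt{\sigma f}$ in \eqref{choice}. The rest of
the proof is unchanged. So the theorems of section \ref{results} hold for
this operator too, which recovers \cite[Prop.~6.1]{ko}.

\subsection{The regularity assumption}
It is suggested in \cite[Rem.~2.7]{ko} that \eqref{formula} should hold
under weaker conditions on the counting functions. For the profiles
considered in that paper, the condition on $\B$ can be dropped.

\begin{proposition} \label{no-B}
Let Assumptions \ref{ass-f} and \ref{ass-s} hold, and let $f$ be
eventually nonincreasing. If $N_\lambda(\Hs)$ is regular, then
\eqref{formula} holds.
\end{proposition}

\begin{proof}
By Theorem \ref{compare} it suffices to show that
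$R(\lambda)=N_\lambda(\B)+N_\lambda(\Hs)$ is regular. We evaluate
$N_\lambda(\B)$ by a bracketing of the kind used for Dirichlet horns in
\cite{be}. Fix $n$ such that $f'\leq0$ on $[n,\infty)$ and \eqref{choice}
holds with $\eps=1/4$. The potential $p_k=\pi^2k^2/(4f^2)$ of
$L_k-W_\sigma$ is then nondecreasing. Cut $(n,\infty)$ into intervals of
length $h$ and replace $p_k$ on each by its values at the endpoints. This
gives
\begin{equation} \label{1d}
\Big|N_\lambda(L_k-W_\sigma)
-\frac1\pi\int_n^\infty(\lambda-p_k)_+^{1/2}\,dx\Big|
\leq h\sqrt\lambda+\frac{X_k}{h}+1,
\end{equation}
where $X_k=|\{x>n:p_k(x)<\lambda\}|$. Set
\begin{gather*}
s(x)=\frac2\pi\sqrt\lambda\,f(x),\qquad J=\{x>n: s(x)>1/2\},\\
P=\lambda+\sqrt\lambda\int_Js\,dx,\qquad
g(r)=\frac1\pi\sum_{k\geq1}\Big(1-\frac{k^2}{r^2}\Big)_+^{1/2}.
\end{gather*}
Fix $\tau\in[1,2]$ and apply \eqref{1d} with $\tau^2\lambda$ in place of
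$\lambda$ and with $h=\lambda^{-1/4}$. The left side vanishes for all but
$\Oh(\sqrt\lambda)$ values of $k\geq1$, and
$\sum_kX_k=\sum_k|\{x>n:\tau s(x)>k\}|\leq2\int_Js\,dx$. So the errors add
up to $\Oh(\lambda^{-1/4}P)$. Lemma \ref{lem-cut} and \eqref{B-modes} now
yield
\begin{equation} \label{B-asymp}
N_{\tau^2\lambda}(\B)=\frac{|\Omega_n|}{4\pi}\,\tau^2\lambda
+\sqrt\lambda\int_J\tau\,g(\tau s)\,dx+o(P).
\end{equation}
The function $g(r)/r$ is continuous on $[1/2,\infty)$ and, being a Riemann
sum, tends to $1/4$ as $r\to\infty$. Hence
$\sup_{r\geq1/2}|\tau g(\tau r)-g(r)|/r\to0$ as $\tau\downarrow1$, and
\eqref{B-asymp} shows that
$$
\lim_{\tau\downarrow1}\ \limsup_{\lambda\to\infty}\
\frac{N_{\tau^2\lambda}(\B)-N_\lambda(\B)}{P}=0 .
$$

It remains to prove that $P=\Oh(R(\lambda))$. Since $r\leq C(g(r)+1)$ for
some constant $C$, formula \eqref{B-asymp} with $\tau=1$ gives
$P=\Oh\big(N_\lambda(\B)+\sqrt\lambda\,|J|\big)$. On the interval $J$ we
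have $W_\sigma\leq\frac14f^{-2}\leq4\lambda/\pi^2<\lambda/2$. Test
functions supported in $J$ therefore give
$N_\lambda(\Hs)\geq\pi^{-1}|J|\sqrt{\lambda/2}-1$, which completes the
proof.
\end{proof}

\noindent The condition on $\Hs$, on the other hand, cannot be omitted.

\begin{proposition}
Let $\sigma=1$. There is a smooth nonincreasing $f$ for which Assumptions
\ref{ass-f} and \ref{ass-s} hold and
$$
\limsup_{\lambda\to\infty}\
\frac{N_\lambda(A_\sigma)}{N_\lambda(-\Delta^D_\Omega)+N_\lambda(\Hs)}
=\infty .
$$
\end{proposition}

\begin{proof}
Take a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$ and
$\chi=1/2$ on $[1,\infty)$. For lengths $d_j\geq1$ to be chosen, put
$x_1=1$, $x_{j+1}=x_j+d_j+1$ and
$$
f(x)=2^{-j}\chi(x-x_j-d_j),\qquad x_j\leq x\leq x_{j+1}.
$$
Then $|V|\leq C$ with $C$ depending only on $\chi$, and both assumptions
hold.

Let $\lambda_j=2^j$, with $j\geq2$ so large that $\lambda_j\geq C$. For
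$x>x_j$ we have $\pi^2/(4f^2)\geq\lambda_j$. We also have
$W_\sigma\geq\lambda_j$ there, except on the unit interval
$(x_{j+1}-1,x_{j+1})$, where $W_\sigma\geq\lambda_j-C$. Neumann bracketing
thus bounds $N_{\lambda_j}(-\Delta^D_\Omega)+N_{\lambda_j}(\Hs)$ by a
number $K_j$ which does not depend on $d_j,d_{j+1},\dots$

Let $\mu_j$ be the lowest eigenvalue of the Robin problem with coefficient
$1$ on $(-2^{-j},2^{-j})$. The constant function has Rayleigh quotient
$\lambda_j$ and is not an eigenfunction, so $\mu_j<\lambda_j$. Separating
variables in the rectangle $\Omega\cap\{x_j<x<x_j+d_j\}$, with Dirichlet
conditions on its vertical sides, we find
$$
N_{\lambda_j}(A_\sigma)\geq\frac{d_j}{\pi}\sqrt{\lambda_j-\mu_j}-1 .
$$
Now choose the $d_j$ successively so that the right side exceeds $jK_j$.
\end{proof}


\end{document}
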